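# Edge reversal acts trivially on oriented graph homology: a proof by convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merkulov and Živković proved that reversing all edges induces the identity on the homology of the oriented graph complex. We give a short, self-contained proof. Putting a sink in the middle of every edge of a graph gives a new graph that contracts both to the original and to its reverse. The height functions on the new graph form a convex cone, and convexity yields a chain homotopy between the identity and the reversal.

## 1. The theorem

Fix a field $\mathbb K$ of characteristic zero and an integer $d$. A *DAG* is a finite connected directed graph with no directed cycles. Multiple edges are allowed, and a self-loop counts as a directed cycle. We write $V,E$ for the sets of vertices and edges, and $v,e$ for their sizes. For $S\subset E$, the graph $\Gamma/S$ is obtained by collapsing each edge of $S$ to a point.

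Let $\widetilde{\mathsf{OG}}_d$ be the $\mathbb K$-vector space spanned by pairs $(\Gamma,or)$. Here $\Gamma$ is a DAG with all valences at least 2, and $or$ is an ordering of $V$ if $d$ is odd and of $E$ if $d$ is even. Isomorphic pairs are identified, and reordering multiplies a pair by the sign of the permutation. The differential is
$$\partial\Gamma=\sum_{a\in E:\ \Gamma/a\text{ is a DAG}}\pm\,\Gamma/a .$$
To fix the sign, reorder so that the head of $a$ is the last vertex ($d$ odd) or $a$ is the last edge ($d$ even), and delete that last item from the ordering.

A vertex is *passing* if it has exactly one incoming and one outgoing edge. Setting graphs with a passing vertex to zero gives the *oriented graph complex* $\mathsf{OG}_d$ of [MZ, §3]. Its dual is denoted $\mathsf{OGC}_d$.

Let $\Gamma^{op}$ be $\Gamma$ with all edges reversed. The *direction involution* of these complexes is
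$$\iota(\Gamma,or)=\begin{cases}(-1)^{v+1}\,(\Gamma^{op},or)& d\text{ odd},\\ (-1)^{v+e+1}\,(\Gamma^{op},or)& d\text{ even}.\end{cases}$$

**Theorem** (Merkulov–Živković [MZ, §3]). *For every $d$, the involution $\iota$ induces the identity on $H(\mathsf{OG}_d)$. Equivalently, its $(-1)$-eigenspace is acyclic, and the inclusion of its $(+1)$-eigenspace is a quasi-isomorphism. The same holds for $\mathsf{OGC}_d$.*

### Previous work

The proof in [MZ] has four stages.

1. Pass to a skeleton complex, whose edges are strings of bivalent vertices [Z, Prop. 3.9].
2. Replace it by a quasi-isomorphic complex with three edge types [Z, Prop. 3.15].
3. Use a spectral sequence to fix the underlying graph.
4. Choose a spanning tree, introduce a fourth edge type, and pass through one auxiliary complex for each tree edge, using the quasi-isomorphisms of [Z, Lemma 4.3].

The involution has to be defined, with suitable signs, on each intermediate complex. I know of no other proof. Merkulov's recent extension to ribbon graphs [M, §2.4] uses the same argument.

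### What is new

We replace all four stages by one construction. Let $B\Gamma$ be the graph obtained from $\Gamma$ by the substitution
$$s\xrightarrow{\ a\ }t\qquad\rightsquigarrow\qquad s\xrightarrow{\ a'\ }m_a\xleftarrow{\ a''\ }t$$
on every edge, where $m_a$ is a new vertex. Contracting all the $a''$ gives $\Gamma$. Contracting all the $a'$ gives $\Gamma^{op}$. So sliding every $m_a$ from $t$ to $s$ deforms $\Gamma$ into $\Gamma^{op}$. The following statement makes this precise.

**Proposition.** *There is an operator $h$ on $\widetilde{\mathsf{OG}}_d$ with*
$$\partial h+h\partial=\mathrm{id}-\iota,$$
*such that $h(\Gamma)$ is a rational linear combination of contractions of $B\Gamma$.*

Section 2 translates the definitions into the language of cones, and Section 3 constructs $h$, for both parities of $d$ and all loop orders at once. Section 4 removes passing vertices by a standard lemma, which we also prove. No result about graph complexes is quoted in the proof. The essential input is that a convex polytope has zero reduced homology.

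The tools are classical. They are the order cone of a poset (compare [S]), the method of acyclic models [EM], and Kontsevich's description of graph orientations by first homology (see [CV]). Reading graph complexes as cellular chains is also standard; see for example [CGP].

## 2. Graphs as cones

### The face complex

Let $C$ be a polyhedral cone containing no line. Let $F(C)$ be the $\mathbb Q$-vector space spanned by its oriented faces, including $C$ and $\{0\}$. Reversing an orientation changes the sign, and an orientation of the zero space is just a sign. The boundary $\partial$ of a face is the sum of its facets. Each facet is oriented so that a positive basis, followed by an inward vector, is a positive basis for the face.

If $C\ne\{0\}$, then $C$ is the cone over a nonempty convex polytope. Up to a shift and signs depending only on the degree, $F(C)$ is the augmented cellular chain complex of that polytope. Hence
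$$F(C)\text{ is exact whenever }C\neq\{0\}.\tag{1}$$

### The cone of a DAG

Let $\Gamma$ be any DAG, with no condition on valences. Let $A(\Gamma)=\mathbb R^V/\text{constants}$ be its space of height functions. An edge $a$ from $s$ to $t$ has *length* $\ell_a(x)=x(t)-x(s)$. Put
$$C(\Gamma)=\{x\in A(\Gamma):\ \ell_a(x)\ge0\text{ for all }a\in E\},\qquad F(\Gamma)=F(C(\Gamma)).$$
Since $\Gamma$ is connected, the lengths determine $x$, so $C(\Gamma)$ contains no line. A finite directed graph has a height function with all lengths positive if and only if it has no directed cycle. In particular, $C(\Gamma)$ has full dimension $v-1$.

A face of $C(\Gamma)$ is determined by the set $S$ of edges whose lengths vanish on it. A set $S$ occurs if and only if some $x$ has $\ell_a(x)=0$ for $a\in S$ and $\ell_a(x)>0$ for $a\notin S$. Therefore:

> The faces of $C(\Gamma)$ are the cones $C(\Gamma/S)$, one for each $S\subset E$ such that $\Gamma/S$ is a DAG.

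Call the face *degenerate* if $S$ contains a cycle of the underlying undirected graph. Every face of a degenerate face is degenerate. For a nondegenerate face, $S$ is a forest and the codimension is $|S|$. Thus the nondegenerate facets correspond exactly to the terms $\Gamma/a$ of $\partial\Gamma$.

### Signs

Put $L(\Gamma)=H^1(\Gamma;\mathbb R)$ for $d$ even and $L(\Gamma)=0$ for $d$ odd. This depends only on the underlying topological space, so $L(\Gamma)=L(\Gamma^{op})=L(B\Gamma)$. Collapsing a forest $S$ identifies $L(\Gamma/S)$ with $L(\Gamma)$.

Let $\nu:C(\Gamma)\to C(\Gamma^{op})$ be the isomorphism $x\mapsto -x$.

**Lemma 1.** *The generators of $\widetilde{\mathsf{OG}}_d$ can be written as $[\Gamma,o,\lambda]$, where $o$ orients $C(\Gamma)$ and $\lambda$ orients $L(\Gamma)$. This symbol is invariant under isomorphisms and odd in each of $o$ and $\lambda$. Moreover:*

(a) *$\partial[\Gamma,o,\lambda]=\sum[\Gamma/a,o_a,\lambda]$, summed over the nondegenerate facets with their boundary orientations $o_a$;*

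(b) *$\iota[\Gamma,o,\lambda]=[\Gamma^{op},\nu_*o,\lambda]$.*

*Proof.* As orientations of $A(\Gamma)=A(\Gamma^{op})$, we have $\nu_*o=(-1)^{v-1}o$.

Let $d$ be odd, and take $\lambda=+$. Given an ordering of the vertices, orient $A(\Gamma)$ by the indicator functions $\delta_2,\dots,\delta_v$. A permutation changes this orientation by its sign, since it fixes the constants. If the head of $a$ is the last vertex, then $\delta_v$ is an inward vector for $C(\Gamma/a)$, and the chosen basis of $A(\Gamma/a)$ equals $\delta_2,\dots,\delta_{v-1}$ modulo $\delta_v$. This gives (a). Statement (b) is the definition of $\iota$.

Let $d$ be even. An ordering of the edges orients the middle term of the cellular cochain sequence
$$0\to A(\Gamma)\xrightarrow{\ \ell\ }\mathbb R^E\to H^1(\Gamma;\mathbb R)\to0 .$$
So does a pair $(o,\lambda)$: take a lift of a positive basis of $H^1$, followed by a positive basis of $A(\Gamma)$. This defines the symbol. The sequence for $\Gamma/a$ sits inside this one, with middle term $\mathbb R^{E\setminus a}$ and the same $H^1$. An inward vector has positive $a$-coordinate, so appending it amounts to putting $a$ last. This gives (a). Reversing all edges changes the sign of all $e$ coordinates on the middle term, which gives the extra factor $(-1)^e$ needed for (b). ∎

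Suppose $\Gamma$ has all valences at least 2. Collapsing a forest preserves this condition. By Lemma 1(a), each $\lambda$ therefore gives a chain map
$$\pi_{\Gamma,\lambda}:F(\Gamma)\to\widetilde{\mathsf{OG}}_d,\qquad (C(\Gamma/S),o)\mapsto\begin{cases}[\Gamma/S,o,\lambda]&\text{if $S$ is a forest,}\\0&\text{otherwise.}\end{cases}$$

## 3. The homotopy

Every vertex of $B\Gamma$ is a source or a sink, so $B\Gamma$ is a DAG. It contracts to $\Gamma$ and to $\Gamma^{op}$, so both $C(\Gamma)$ and $C(\Gamma^{op})$ are faces of $C(B\Gamma)$. Let
$$i,j:C(\Gamma)\to C(B\Gamma)$$
be, respectively, the inclusion of the first face and $\nu$ followed by the inclusion of the second. In terms of the lengths $(\ell_{a'},\ell_{a''})$, they are
$$i:\ \ell_a\mapsto(\ell_a,0),\qquad j:\ \ell_a\mapsto(0,\ell_a).$$
Both are linear isomorphisms onto faces, so they induce chain maps $i,j:F(\Gamma)\to F(B\Gamma)$.

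For a face $C(\Gamma/S)$ we have
$$B(\Gamma/S)=B\Gamma/\{a',a'':a\in S\}.\tag{2}$$
So $C(B(\Gamma/S))$ is a face of $C(B\Gamma)$, and it is degenerate exactly when $C(\Gamma/S)$ is. The maps $i,j$ for $\Gamma$ restrict to those for $\Gamma/S$.

**Lemma 2.** *There are linear maps $H_\Gamma:F(\Gamma)\to F(B\Gamma)$, one for each DAG and raising dimension by one, such that*
$$\partial H_\Gamma+H_\Gamma\partial=i-j.\tag{3}$$
*They commute with isomorphisms of DAGs, and $H_\Gamma$ restricts to $H_{\Gamma/S}$ on each $F(\Gamma/S)$.*

*Proof.* We use induction on $v$. If $v=1$, then $\Gamma=B\Gamma$ is a point and $i=j$, so we take $H_\Gamma=0$.

Let $v>1$. On each proper face $C(\Gamma/S)$, define $H_\Gamma$ to be $H_{\Gamma/S}$. By induction, the required properties hold on proper faces. It remains to define $H_\Gamma c$ for $c=(C(\Gamma),o)$. Put
$$z=ic-jc-H_\Gamma\partial c .$$
Applying (3) to $\partial c$ gives
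$$\partial z=(i-j-\partial H_\Gamma)\,\partial c=H_\Gamma\partial\partial c=0 .$$
By (1), the equation $\partial y=z$ has a solution in $F(B\Gamma)$. Declare the faces to be orthonormal, and let $H_\Gamma c$ be the unique solution orthogonal to $\ker\partial$. This choice is odd in $o$ and is preserved by isomorphisms. ∎

*Proof of the Proposition.* For a generator $\gamma=[\Gamma,o,\lambda]$, put $c=(C(\Gamma),o)$ and $\pi=\pi_{B\Gamma,\lambda}$. Define
$$h\gamma=\pi(H_\Gamma c).$$
This is invariant under isomorphisms and odd in $o$ and $\lambda$, so $h$ is well defined. Evaluate (3) on $c$ and apply $\pi$. The terms are as follows.

* We have $\pi(\partial H_\Gamma c)=\partial h\gamma$, because $\pi$ is a chain map.
* We have $\pi(H_\Gamma\partial c)=h\partial\gamma$. Indeed, by (2), a nondegenerate facet $C(\Gamma/a)$ contributes $h[\Gamma/a,o_a,\lambda]$. A degenerate facet $C(\Gamma/S)$ contributes zero, because $H_\Gamma$ sends it to a combination of faces of the degenerate face $C(B(\Gamma/S))$.
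* We have $\pi(ic)=\gamma$ and, by Lemma 1(b), $\pi(jc)=\iota\gamma$. Here $\lambda$ is unchanged: the edges $a''$ form a forest, as do the edges $a'$, and collapsing either forest is homotopic to the identity of the underlying space.

Hence $\partial h\gamma+h\partial\gamma=\gamma-\iota\gamma$. ∎

## 4. Removing passing vertices

The next lemma is standard (compare [Z, §3]) and does not involve $\iota$.

**Lemma 3.** *The graphs with a passing vertex span an acyclic subcomplex $P\subset\widetilde{\mathsf{OG}}_d$.*

*Proof.* Each DAG arises from a unique DAG $\Gamma_0$ without passing vertices by inserting $n_a\ge0$ passing vertices into each edge $a$.

If $n_a\geq1$, contracting any of the $n_a+1$ edges of the resulting path lowers $n_a$ by one. These contractions give the same graph with alternating signs. Their sum is zero for odd $n_a$, and is $\pm$ that graph for even $n_a$. If $n_a=0$, contracting $a$ keeps all passing vertices and lowers the number of non-passing vertices. It follows that $P$ is a subcomplex.

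Filter $\widetilde{\mathsf{OG}}_d$ by the number of non-passing vertices. The associated graded complex is a direct sum over the graphs $\Gamma_0$. The summand for $\Gamma_0$ is the space of coinvariants of $\bigotimes_{a\in E(\Gamma_0)}N$ under a signed action of $\operatorname{Aut}\Gamma_0$, where
$$N=\big(\mathbb K\xleftarrow{\,0\,}\mathbb K\xleftarrow{\,\cong\,}\mathbb K\xleftarrow{\,0\,}\mathbb K\xleftarrow{\,\cong\,}\cdots\big)$$
has one term for each $n_a=0,1,2,\dots$.

The complex $N$ is the direct sum of its first term and an acyclic complex. So the part of the tensor product where some $n_a>0$ is acyclic. Taking coinvariants of a finite group is exact in characteristic zero, so $\operatorname{gr}P$ is acyclic. The filtration is bounded below and exhaustive, so $P$ is acyclic. ∎

*Proof of the Theorem.* By the Proposition, $\iota$ induces the identity on $H(\widetilde{\mathsf{OG}}_d)$. The projection $\widetilde{\mathsf{OG}}_d\to\mathsf{OG}_d$ commutes with $\iota$ and is a quasi-isomorphism by Lemma 3. So $\iota$ induces the identity on $H(\mathsf{OG}_d)$, and by duality on $H(\mathsf{OGC}_d)$. Each complex is the direct sum of its two eigenspaces, which gives the remaining statements. ∎

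## 5. Remarks

**Applications.** Willwacher [W] proved that $H^0(\mathsf{OGC}_3)$ is the Grothendieck–Teichmüller Lie algebra $\mathfrak{grt}_1$. By the Theorem, every element of $\mathfrak{grt}_1$ therefore has an $\iota$-invariant representative. The applications to Lie bialgebras and their quantizations in [MZ, §§4–5] are deduced there from the Theorem and from earlier literature. Those deductions are unchanged, and we do not repeat them.

**Ribbon graphs.** Lemma 2 does not mention $\lambda$, which is only carried along subdivisions and collapses of forests. A ribbon structure with labelled boundary components is carried along in the same way. So the same maps $H_\Gamma$ give a homotopy on the complex of oriented ribbon graphs. The proof of Lemma 3 also applies, with $\operatorname{Aut}\Gamma_0$ preserving the extra structure. This recovers the result of [M, §2.4] that the $(-1)$-eigenspace of that complex is acyclic.
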